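\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\fa}{\mathsf{f}_\theta}
\newcommand{\ga}{\mathsf{g}_\alpha}
\newcommand{\Gam}{\operatorname{Gamma}}
\newcommand{\Bp}{\operatorname{Beta}'}
\newcommand{\rt}{{\rightarrow}}
\newcommand{\dn}{{\downarrow}}

\title[Convergence to stationarity for the half-space log-gamma polymer]{A short proof of convergence to stationarity for the half-space log-gamma polymer}
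\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Serio proved that, in the unbound phase, the anti-diagonal free energy increments of the point-to-point half-space log-gamma polymer converge to the top layer of a two-layer Markov chain. We give a short proof of their theorem that uses no line ensembles.

We compare the polymer with a single stationary solution in the same environment. The diagonal increments of the two are ordered and have asymptotically equal means, and the polymer recursion carries the resulting agreement away from the diagonal. Apart from textbook probability, the only input is the law of large numbers for the full-space polymer. The proof also gives a closed formula for the harmonic function of the limiting chain, and convergence along every down-right path.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

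\section{Introduction}

\subsection{The model and main results}
Let $\theta,\alpha>0$ and $\mathcal I:=\{(i,j)\in\Z^2:1\le j\le i\}$. Write $\Gam(a)$ for the law with density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,\infty)$. We attach to the sites of $\mathcal I$ independent weights with
\[
1/\W_{i,i}\sim\Gam(\alpha+\theta),\qquad 1/\W_{i,j}\sim\Gam(2\theta)\quad\text{for } j<i.
\]
The partition function of the \textit{half-space log-gamma polymer} is
\[
Z(m,n):=\sum_{\pi}\prod_{(i,j)\in\pi}\W_{i,j},
\]
where $\pi$ runs over paths in $\mathcal I$ from $(1,1)$ to $(m,n)$ with steps $(1,0)$ and $(0,1)$. Equivalently, $Z$ solves
\begin{equation}\label{rec}
\begin{aligned}
X(m,n)&=\W_{m,n}\big(X(m-1,n)+X(m,n-1)\big),\quad m>n,\\
X(n,n)&=\W_{n,n}\,X(n,n-1)
\end{aligned}
\end{equation}
for $n\ge1$, with initial data $Z(m,0)=\ind_{m=1}$. The assumption $\alpha>0$ places the model in its \textit{unbound phase}. Our purpose is to give a new proof of the following result, which is Theorem 1.1 of \cite{DS}.

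\begin{theorem}\label{t.main}
Let $\theta,\alpha>0$ and $r\in\Z_{\ge1}$, and let $S_1^\uparrow$ be the process of Section \ref{s.limit}. Then, as $N\to\infty$,
\[
\Big(\log Z(N+k-1,N-k+1)-\log Z(N,N)\Big)_{k=1}^r\stackrel{d}{\longrightarrow}\big(S_1^\uparrow(k)\big)_{k=1}^r .
\]
\end{theorem}

\subsubsection{Description of the limiting distribution}\label{s.limit}
We use the definition given in \cite{DS}. Let $\fa$ be the density of $\log(A/B)$ for independent $A,B\sim\Gam(\theta)$, and let $\ga(s):=e^{\alpha s-e^s}/\Gamma(\alpha)$. Under $\Ex^s$, let $S_1,S_2$ be independent random walks with increment density $\fa$, started from $S_1(1)=0$ and $S_2(1)=s$. Set
\begin{gather}
W_n:=\exp\bigg(-e^{S_2(1)-S_1(2)}-\sum_{k=2}^{n-1}\Big(e^{S_2(k)-S_1(k+1)}+e^{S_2(k)-S_1(k)}\Big)\bigg),\notag\\
V(s):=\lim_{n\to\infty}\frac{\Ex^s[W_n]}{\int_\R\ga(t)\,\Ex^t[W_n]\,dt}.\label{Vdef}
\end{gather}
The Markov chain $(S_1^\uparrow(k),S_2^\uparrow(k))_{k\ge1}$ starts with $S_1^\uparrow(1)=0$ and with $S_2^\uparrow(1)$ drawn from the density $V\ga$. Its transition density is
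\begin{equation}\label{pV}
p^V\big((x_1,y_1),(x_2,y_2)\big):=\frac{V(y_2-x_2)}{V(y_1-x_1)}\,\fa(x_2-x_1)\,\fa(y_2-y_1)\exp\big(-e^{y_1-x_2}-e^{y_2-x_2}\big).
\end{equation}

It has to be shown that this definition makes sense. The next proposition does so, and also computes $V$ and the law of $S_1^\uparrow$. We write $\beta(a,b)$ for Euler's beta function and $\Bp(a,b)$ for the law with density $y^{a-1}(1+y)^{-a-b}/\beta(a,b)$ on $(0,\infty)$. This is the law of a $\Gam(a)$ variable divided by an independent $\Gam(b)$ variable.

\begin{proposition}\label{p.limit}
The limit \eqref{Vdef} exists for every $s\in\R$ and equals
\begin{equation}\label{Vform}
V(s)=\frac1{\beta(\theta,\alpha)}\int_0^\infty e^{-ye^s}\,y^{\theta-1}(1+y)^{-\theta}\,dy\in(0,\infty).
\end{equation}
The functions $V\ga$ and $p^V((x_1,y_1),\cdot)$ are probability densities. Moreover, let $U_1,U_2,\ldots\sim\Bp(\theta,\theta)$ and $Y_0\sim\Bp(\theta,\alpha)$ be independent, and set
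\begin{equation}\label{chain}
Y_j:=U_j(1+Y_{j-1}),\qquad j\ge1.
\end{equation}
Then
\begin{equation}\label{incr}
\big(S_1^\uparrow(k+1)-S_1^\uparrow(k)\big)_{k\ge1}\stackrel{d}{=}\bigg(\log\frac{1+Y_{2k-1}}{Y_{2k-2}}\bigg)_{k\ge1}.
\end{equation}
\end{proposition}

The log-gamma polymer is due to Sepp\"al\"ainen \cite{Sep}, and its half-space version to O'Connell, Sepp\"al\"ainen and Zygouras \cite{OSZ}. Barraquand and Corwin \cite{BC} found a one-parameter family of stationary measures for \eqref{rec}, using a symmetry of half-space Whittaker processes. Convergence of the point-to-point increments was proved in \cite{DZ} for the bound phase $\alpha<0$, and in \cite{DS} for the unbound phase.

To our knowledge, the proof in \cite{DS} has been the only proof of Theorem \ref{t.main}. It starts from the Gibbsian line ensemble of \cite{BCD}, establishes tightness of all its curves, separates the second curve from the third, and proves a local limit theorem for softly non-intersecting bridges. We use no result of \cite{DS} or \cite{BCD}.

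In full space, limits of ratios of partition functions are identified by trapping them between two stationary solutions with nearby slopes \cite{GRASY}. Das, Sorensen and Yang \cite{DSY} recently carried this method over to half-space geometric last passage percolation. As they explain, it gives only one bound at the smallest stationary slope, and for the point initial condition they turn to line ensemble estimates and exact formulas. The same obstacle is present in Theorem \ref{t.main}. The main new point of this paper is that one bound is enough.

Proposition \ref{p.limit} has close relatives for horizontal paths. Barraquand \cite{Bar} obtained explicit Doob transforms for two-layer Whittaker processes. Bryc and Weso\l owski \cite{BrW} and Ouyang \cite{Ouy} showed that the stationary measures on a strip \cite{BCY} converge to those of \cite{BC}. The moment asymptotics and Girsanov relations in \cite{Ouy}, which go back to \cite{HY} in the Brownian case, are counterparts of \eqref{Vform} and \eqref{incr}. We give a direct proof.

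\subsection{Proof ideas}\label{s.ideas}
Let $Z^*$ solve \eqref{rec} with the same weights as $Z$, but from the stationary initial data of \cite{BC} with the smallest slope. We show that the ratio $R:=Z/Z^*$ becomes constant near $(N,N)$. This follows from three observations.

\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item \textit{Order.} By the usual comparison of solutions, $D_n:=\log R(n,n)-\log R(n+1,n+1)$ is nonnegative and its mean is nonincreasing in $n$.
\item \textit{Equal growth rates.} The mean of $\log Z^*(n,n)$ grows at the exact rate $-2\Psi(\theta)$, where $\Psi:=\Gamma'/\Gamma$. This is also the growth rate of the full-space polymer, which bounds that of $Z$ from below. Hence $\Ex D_n\to0$, and by (a), $D_n\to0$ in $L^1$.
\item \textit{The diagonal determines the rest.} The recursion expresses $R(m,n)$ as a weighted average of $R(m-1,n)$ and $R(m,n-1)$. It can be solved for $R(m,n-1)$, the value farthest from the diagonal. So if $R$ is nearly constant along the diagonal, it is nearly constant within any fixed distance of it.
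\end{enumerate}

It remains to find the law of $Z^*$ on the anti-diagonal. We prove stationarity along all down-right paths by flipping one corner at a time. This is the method of \cite[Theorem 3.3]{Sep}, used with a second layer as in \cite{BCY}, and each flip is an identity between gamma variables. On the anti-diagonal it produces the right side of \eqref{incr}.

To match this with $S_1^\uparrow$, we observe that $\log W_n$ is a multiple of the chain \eqref{chain} run backwards from $0$, and that this chain is reversible. The formula for $V$ then comes from a ratio limit argument of the kind introduced by Orey \cite{Orey}. For earlier work on recursions such as \eqref{chain}, see \cite{CL,ABO}.

\subsection{Extensions}
The same proof gives convergence along every down-right path, and in total variation (Remark \ref{r.ext}). It also shows that $S_1^\uparrow$ is the anti-diagonal marginal of the stationary solution of \cite{BC}. The extension to other paths and this identification were both left open in \cite{DS}.

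\subsection*{Organization}
Section \ref{s.prelim} contains the comparison lemma and the lower bound on the growth rate. In Section \ref{s.stat} we construct $Z^*$. Section \ref{s.V} proves Proposition \ref{p.limit} and can be read independently of the other sections. Theorem \ref{t.main} is proved in Section \ref{s.proof}.

\section{Preliminary results}\label{s.prelim}

In this section, we record the standard facts that we need and deduce a lower bound on the mean diagonal increments of $\log Z$.

\subsection{Gamma variables and the full-space free energy}
Recall that $\Ex\log A=\Psi(a)$ for $A\sim\Gam(a)$. The partition functions whose logarithms we take below are finite sums of finite products of gamma variables and their reciprocals, so these logarithms are integrable.

\begin{lemma}\label{l.bg}
Let $A\sim\Gam(a)$, $B\sim\Gam(b)$ and $G\sim\Gam(a+b)$ be independent. Then
\[
\Big(\frac{GA}{A+B},\ \frac{GB}{A+B},\ A+B\Big)\stackrel{d}{=}(A,B,G).
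\]
\end{lemma}

\begin{proof}
By the beta-gamma algebra, $A/(A+B)$, $A+B$ and $G$ are independent, and the last two have the same law. Exchange them.
\end{proof}

The one result that we quote is the law of large numbers for the full-space polymer. It is Theorem 2.4 of \cite{Sep} with $s=t=1$ and $\mu=2\theta$, together with the moment bound stated after it.

\begin{theorem}[\cite{Sep}]\label{t.lln}
Give the sites of $\Z^2$ independent weights whose reciprocals are $\Gam(2\theta)$. Let $Z_M^{\square}$ be the sum, over all up-right paths from $(0,0)$ to $(M,M)$, of the product of the weights on the path other than the one at $(0,0)$. Then $M^{-1}\,\Ex\log Z_M^{\square}\to-2\Psi(\theta)$ as $M\to\infty$.
\end{theorem}

\subsection{Comparison of solutions}
The following is a half-space form of a well-known monotonicity property; compare \cite[Lemma 3.1]{Sep}.

\begin{lemma}\label{l.comp}
Fix $\ell\ge0$. Let $X$ and $X'$ solve \eqref{rec} for $n>\ell$, from initial data $X(m,\ell)\ge0$ and $X'(m,\ell)>0$ given for $m>\ell$. Put $R:=X/X'$. If $R(m,\ell)$ is nonincreasing in $m>\ell$, then $R(n+1,n+1)\le R(n,n)$ for all $n>\ell$.
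\end{lemma}

\begin{proof}
The weights cancel in the ratio. For $m>n>\ell$ this gives
\begin{equation}\label{avg}
R(n,n)=R(n,n-1),\qquad
R(m,n)=\frac{X'(m-1,n)R(m-1,n)+X'(m,n-1)R(m,n-1)}{X'(m-1,n)+X'(m,n-1)}.
\end{equation}
Suppose that $R(m,n-1)$ is nonincreasing in $m\ge n$. If $R(m-1,n)\ge R(m-1,n-1)$, as is the case for $m=n+1$, then $R(m-1,n)\ge R(m,n-1)$, and \eqref{avg} yields
\[
R(m-1,n)\ge R(m,n)\ge R(m,n-1).
\]
By induction on $m$, these inequalities hold for all $m>n$. By induction on $n$, $R$ is therefore nonincreasing along every row. In particular $R(n+1,n+1)=R(n+1,n)\le R(n,n)$.
\end{proof}

\begin{proposition}\label{p.growth}
The sequence $d_n:=\Ex\log Z(n+1,n+1)-\Ex\log Z(n,n)$ is nondecreasing, and $\lim_{n\to\infty}d_n\ge-2\Psi(\theta)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\widetilde Z$ solve \eqref{rec} for $n>1$ from the data $\widetilde Z(m,1)=\ind_{m=2}$. This is the polymer started at $(2,2)$, so $\widetilde Z(n+1,n+1)$ has the law of $Z(n,n)$. Lemma \ref{l.comp} with $(X,X')=(\widetilde Z,Z)$ and $\ell=1$ gives
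\[
\frac{\widetilde Z(n+1,n+1)}{\widetilde Z(n,n)}\le\frac{Z(n+1,n+1)}{Z(n,n)},\qquad n\ge2.
\]
Taking logarithms and expectations, we get $d_{n-1}\le d_n$. Thus $d_n$ has a limit $d\in(-\infty,\infty]$, and $N^{-1}\Ex\log Z(N,N)\to d$.

\medskip
\noindent\textbf{Step 2.} Fix $M,J\ge1$, and set $N:=(J+1)M+2$ and $x_j:=((j+1)M+2,\,jM+1)$. In $Z(N,N)$ keep only the paths that go straight from $(1,1)$ to $x_0$, visit $x_1,\dots,x_J$, and then go straight up to $(N,N)$. The square with opposite corners $x_{j-1}$ and $x_j$ lies strictly below the diagonal, so it contributes a factor with the law of $Z_M^\square$. The two straight pieces contribute $2M+3$ further weights. Hence, for some $C=C(\theta,\alpha)$,
\[
\Ex\log Z(N,N)\ge J\,\Ex\log Z_M^\square-C(2M+3).
\]
Dividing by $N$ and letting $J\to\infty$ gives $d\ge M^{-1}\Ex\log Z_M^\square$. Now let $M\to\infty$ and apply Theorem \ref{t.lln}.
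\end{proof}

\section{The stationary solution}\label{s.stat}

In this section, we construct $Z^*$ and find its law along down-right paths. A \textit{down-right path} is a sequence $(v_j)_{j\ge0}$ in $\{(m,n):0\le n\le m\}$ that starts on the diagonal and takes steps $\rt:=(1,0)$ and $\dn:=(0,-1)$. Its \textit{word} is the sequence of steps $\sigma_j:=v_j-v_{j-1}$, $j\ge1$.

\begin{definition}\label{d.mu}
Let $\sigma$ be a finite or infinite word in the letters $\rt,\dn$. Take independent variables $q_0\sim\Gam(\alpha)$ and $A_j,B_j\sim\Gam(\theta)$, $j\ge1$. Put $z_0:=1$ and define
\begin{equation}\label{zq}
\begin{aligned}
q_j&:=q_{j-1}/A_j, &\qquad z_j&:=(z_{j-1}+q_j)/B_j &\qquad&\text{if }\sigma_j=\rt,\\
q_j&:=B_j\,q_{j-1}, & z_j&:=A_jz_{j-1}+q_{j-1} &&\text{if }\sigma_j=\dn.
\end{aligned}
\end{equation}
We denote the law of $(z_j)_{j\ge0}$ by $\mu_\sigma$.
\end{definition}

Let $(Z^*(m,0))_{m\ge0}$ have law $\mu_{\rt\rt\rt\cdots}$ and be independent of the weights, and extend $Z^*$ to $\mathcal I$ by \eqref{rec}. This initial condition is the process $z_{u,v}$ of \cite{BC} with $u=\alpha$ and $v=0$. Its stationarity will follow from two local moves, one for each line of \eqref{rec}.

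\begin{lemma}[Local moves]\label{l.moves}
Let $(z_i)_{i\ge0}\sim\mu_\sigma$, and let $G$ be an independent random variable.
\begin{enumerate}[label=(\alph*),leftmargin=22pt]
\item Suppose that $(\sigma_j,\sigma_{j+1})=(\dn,\rt)$ and $G\sim\Gam(2\theta)$. Replacing $z_j$ by $(z_{j-1}+z_{j+1})/G$ gives a sequence with law $\mu_{\sigma'}$, where $\sigma'$ is $\sigma$ with these two letters exchanged.
\item Suppose that $\sigma_1=\rt$ and $G\sim\Gam(\alpha+\theta)$. Replacing $z_0$ by $z_1/G$, and then dividing every term by $z_1/G$, gives a sequence with law $\mu_{\sigma'}$, where $\sigma'$ is $\sigma$ with its first letter changed to $\dn$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we change a few of the inputs $q_0,A_i,B_i$ without changing their joint law. We then check that \eqref{zq}, run with the word $\sigma'$ and the new inputs, produces the required sequence. Its output is denoted by $(z_i',q_i')$.

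\medskip
\noindent(a) Put $H:=A_j+B_{j+1}$ and
\[
A'_{j+1}:=\frac{GA_j}{H},\qquad B'_j:=\frac{GB_{j+1}}{H},\qquad
A'_j:=\frac{HA_{j+1}}{A_{j+1}+B_j},\qquad B'_{j+1}:=\frac{HB_j}{A_{j+1}+B_j}.
\]
Apply Lemma \ref{l.bg} to $(A_j,B_{j+1},G)$ and then to $(A_{j+1},B_j,H)$. It shows that these four variables are independent $\Gam(\theta)$, and they are independent of the unchanged inputs.

Nothing changes before index $j$. Since $q_{j+1}=B_jq_{j-1}/A_{j+1}$, we have
\[
q_j'=\frac{q_{j-1}}{A_j'}=\frac{q_{j-1}+q_{j+1}}{H},\qquad q'_{j+1}=\frac{B'_{j+1}}{A_j'}\,q_{j-1}=q_{j+1}.
\]
Therefore $B_{j+1}z_{j+1}=A_jz_{j-1}+q_{j-1}+q_{j+1}=A_jz_{j-1}+Hq_j'$. Using this identity twice, we find
\begin{align*}
z_j'&=\frac{z_{j-1}+q_j'}{B_j'}=\frac{Hz_{j-1}+Hq_j'}{GB_{j+1}}=\frac{z_{j-1}+z_{j+1}}{G},\\
z'_{j+1}&=A'_{j+1}z_j'+q_j'=\frac{A_j}{B_{j+1}}\,(z_{j-1}+q_j')+q_j'=z_{j+1}.
\end{align*}
The two runs agree at index $j+1$, and hence at all later indices.

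\medskip
\noindent(b) Put $q_0':=Gq_0/(q_0+A_1)$ and $A_1':=GA_1/(q_0+A_1)$. By Lemma \ref{l.bg}, this preserves the joint law of the inputs. We have $q_1=q_0/A_1$ and $z_1=(q_0+A_1)/(A_1B_1)$, so
\[
z_1'=A_1'+q_0'=G=\frac{G}{z_1}\,z_1,\qquad q_1'=B_1q_0'=\frac{G}{z_1}\,q_1 .
\]
As \eqref{zq} is linear in $(z,q)$, it follows that $z_i'=(G/z_1)z_i$ for all $i\ge1$, while $z_0'=1$.
\end{proof}

\begin{proposition}[Stationarity]\label{p.stat}
For every down-right path $(v_j)$ with word $\sigma$, the sequence $(Z^*(v_j)/Z^*(v_0))_{j\ge0}$ has law $\mu_\sigma$. Moreover, for all $n\ge0$,
\begin{equation}\label{mean}
\Ex\log Z^*(n+1,n+1)-\Ex\log Z^*(n,n)=-2\Psi(\theta).
\end{equation}
\end{proposition}

\begin{proof}
Any finite path can be continued down to row $0$ and then to the right forever, so it suffices to treat paths of this form. We induct on the sum of the second coordinates of the vertices. If the sum is $0$, the path is row $0$ and the claim holds by definition.

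Otherwise, let $v_j=(m,n)$ be the vertex from which the first down step is taken. Replacing $v_j$ by $(m-1,n-1)$ gives a down-right path with a smaller sum, to which the induction hypothesis applies. Every vertex of the new path has first coordinate less than $m$ or second coordinate less than $n$. The values of $Z^*$ on it are thus independent of $G:=1/\W_{m,n}$. By \eqref{rec}, the values on the original path are obtained from them by Lemma \ref{l.moves}(a) if $j\ge1$, and by Lemma \ref{l.moves}(b) if $j=0$. This completes the induction.

In particular, $Z^*(n+1,n)/Z^*(n,n)$ has the law of $(q_0+A_1)/(A_1B_1)$, whose logarithm has mean $\Psi(\alpha+\theta)-2\Psi(\theta)$. Adding $\Ex\log\W_{n+1,n+1}=-\Psi(\alpha+\theta)$ gives \eqref{mean}.
\end{proof}

The anti-diagonal consists of every second vertex of the staircase path, on which the law takes the following form.

\begin{lemma}\label{l.stair}
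For $\sigma=\rt\dn\rt\dn\cdots$, the sequence $(\log(z_{2k}/z_{2k-2}))_{k\ge1}$ has the law of the right side of \eqref{incr}.
\end{lemma}

\begin{proof}
Set $Y_j:=A_{j+1}z_j/q_j$. Both lines of \eqref{zq} give $z_j/q_j=(1+Y_{j-1})/B_j$. So $(Y_j)$ satisfies \eqref{chain} with $Y_0=A_1/q_0$ and $U_j=A_{j+1}/B_j$, which are independent and have the required laws. Step $2k-1$ is $\rt$ and step $2k$ is $\dn$, so $z_{2k-2}=q_{2k-1}Y_{2k-2}$ and $z_{2k}=q_{2k-1}(1+Y_{2k-1})$.
\end{proof}

\section{The function $V$ and the limiting Markov chain}\label{s.V}

In this section, we prove Proposition \ref{p.limit}.

\subsection{A reversible chain}
Let $\mathbf P_x$ and $\mathbf E_x$ refer to the chain \eqref{chain} started from $Y_0=x\ge0$, and set
\[
\nu(dy):=y^{\theta-1}(1+y)^{-\theta}\,dy,\qquad
\kappa(x,y):=\frac1{\beta(\theta,\theta)}\,\frac{(1+x)^\theta(1+y)^\theta}{(1+x+y)^{2\theta}}.
\]
Rescaling the $\Bp(\theta,\theta)$ density shows that $U_1(1+x)$ has law $\kappa(x,y)\nu(dy)$. The kernel $\kappa$ is symmetric. Hence, under the infinite measure $\int\nu(dx)\mathbf P_x$, the vectors $(Y_0,\dots,Y_m)$ and $(Y_m,\dots,Y_0)$ have the same distribution, and each $Y_j$ has distribution $\nu$.

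Write $\Pi_m:=U_1\cdots U_m$ and $\Sigma_m:=\Pi_1+\dots+\Pi_m$, with $\Pi_0:=1$ and $\Sigma_0:=0$. Given $y\ge0$, we can run the chain backwards by setting
\begin{equation}\label{back}
y_m:=y,\qquad y_{j-1}:=U_j(1+y_j)\quad\text{for }j=m,\dots,1.
\end{equation}
Then $(y_m,\dots,y_0)$ has the law of $(Y_0,\dots,Y_m)$ under $\mathbf P_y$, and $y_0=\Sigma_m+y\Pi_m$.

For $n\ge1$, let $\kappa_n$ be the $n$-step transition density with respect to $\nu$. It is symmetric. The function $\rho_n(y):=\kappa_n(0,y)$ is the $\nu$-density of $\Sigma_n$.

\begin{lemma}[Ratio limit]\label{l.ratio}
For every $y\ge0$ we have $0<\rho_n(y)\le\rho_n(0)<\infty$, and $\rho_n(y)/\rho_n(0)\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By symmetry and \eqref{back},
\[
\rho_{n+1}(y)=\mathbf E_y[\kappa(Y_n,0)]=\frac{1}{\beta(\theta,\theta)}\,\Ex\big[(1+\Sigma_n+y\Pi_n)^{-\theta}\big].
\]
So $\rho_n$ is positive, finite and nonincreasing in $y$, and $c_n:=\rho_n(0)$ is nonincreasing in $n$. We have $1+\Sigma_n\le(n+1)\max_{0\le j\le n}\Pi_j$, and $\log\Pi_j$ is a centered random walk with finite variance. Jensen's inequality and Doob's maximal inequality therefore give
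\begin{equation}\label{subexp}
c_n\ge e^{-C\sqrt n}\qquad\text{for some }C=C(\theta).
\end{equation}

The Chapman--Kolmogorov equation reads $c_{m+n}=\int\rho_m\rho_n\,d\nu$. By Cauchy--Schwarz, $c_{2n}^2\le c_{2n-2}\,c_{2n+2}$ for $n\ge2$. Thus $c_{2n+2}/c_{2n}$ increases to a limit $\lambda\le1$, and $c_{2n}\le c_2\lambda^{n-1}$. In view of \eqref{subexp}, $\lambda=1$. Since $c_n$ is monotone, it follows that $c_{n+1}/c_n\to1$.

Finally, $c_{n+1}=\int\rho_n\rho_1\,d\nu=\Ex[\rho_n(U_1)]$. As $\rho_n$ is nonincreasing,
\[
0\le\mathbb P(U_1\ge y)\Big(1-\frac{\rho_n(y)}{c_n}\Big)\le\Ex\Big[1-\frac{\rho_n(U_1)}{c_n}\Big]=1-\frac{c_{n+1}}{c_n}\longrightarrow0 .
\]
This proves the lemma, because $\mathbb P(U_1\ge y)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{p.limit}}
We interleave the increments of the two walks by setting
\[
U_{2k-1}:=e^{S_1(k)-S_1(k+1)},\qquad U_{2k}:=e^{S_2(k+1)-S_2(k)}.
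\]
Under $\Ex^s$ these are independent $\Bp(\theta,\theta)$ variables, and
\begin{equation}\label{gaps}
e^{S_2(k)-S_1(k)}=e^s\,\Pi_{2k-2},\qquad e^{S_2(k)-S_1(k+1)}=e^s\,\Pi_{2k-1}.
\end{equation}
We will also use the identities
\begin{equation}\label{ints}
\int_\R\ga(s)e^{-ye^s}\,ds=(1+y)^{-\alpha},\qquad\int_0^\infty(1+y)^{-\alpha}\,\nu(dy)=\beta(\theta,\alpha).
\end{equation}

\medskip
\noindent\textbf{Step 1.} We first compute $V$. By \eqref{gaps}, $W_n=\exp(-e^s\Sigma_{2n-3})$ for $n\ge2$. Hence
\[
\frac{\Ex^s[W_n]}{\int_\R\ga(t)\Ex^t[W_n]\,dt}=\frac{\int e^{-ye^s}\rho_{2n-3}(y)\,\nu(dy)}{\int(1+y)^{-\alpha}\rho_{2n-3}(y)\,\nu(dy)} .
\]
Divide the numerator and the denominator by $\rho_{2n-3}(0)$. Both $e^{-ye^s}$ and $(1+y)^{-\alpha}$ are $\nu$-integrable, so Lemma \ref{l.ratio} and dominated convergence give \eqref{Vform}. By \eqref{ints}, $\int V\ga=1$.

\medskip
\noindent\textbf{Step 2.} Next we check that $p^V$ is a transition density. Fix $r\ge2$ and put $m:=2r-2$. Consider the product of $r-1$ consecutive factors \eqref{pV} along a trajectory started at $(0,s)$. By \eqref{gaps} and \eqref{Vform}, it equals the density of the two free walks multiplied by
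\begin{equation}\label{RN}
\frac{e^{-e^s\Sigma_m}\,V(s+\log\Pi_m)}{V(s)}=\frac1{V(s)\,\beta(\theta,\alpha)}\int\exp\big(-e^s(\Sigma_m+y\Pi_m)\big)\,\nu(dy).
\end{equation}
The expectation of the last integral is $\int\mathbf E_y[e^{-e^sY_m}]\,\nu(dy)$. Since $\nu$ is invariant, this equals $V(s)\beta(\theta,\alpha)$, and so \eqref{RN} has mean one. Taking $r=2$ shows that $p^V((0,s),\cdot)$ has total mass one. The same holds for every starting point, by translation invariance.

\medskip
\noindent\textbf{Step 3.} It remains to prove \eqref{incr}. Let $F\ge0$ be a measurable function on $\R^{r-1}$. Multiply \eqref{RN} by the initial density $V(s)\ga(s)$ and integrate over $s$ using \eqref{ints}. This gives
\begin{multline*}
\Ex\, F\Big(\big(S_1^\uparrow(k+1)-S_1^\uparrow(k)\big)_{k=1}^{r-1}\Big)\\
=\frac1{\beta(\theta,\alpha)}\int\Ex\Big[(1+\Sigma_m+y\Pi_m)^{-\alpha}\,F\big((-\log U_{2k-1})_{k=1}^{r-1}\big)\Big]\,\nu(dy).
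\end{multline*}
In the notation of \eqref{back}, $\Sigma_m+y\Pi_m=y_0$ and $1/U_{2k-1}=(1+y_{2k-1})/y_{2k-2}$. By reversibility, the right side therefore equals
\[
\int\mathbf E_x\bigg[F\bigg(\Big(\log\frac{1+Y_{2k-1}}{Y_{2k-2}}\Big)_{k=1}^{r-1}\bigg)\bigg]\,\frac{(1+x)^{-\alpha}\,\nu(dx)}{\beta(\theta,\alpha)}.
\]
The measure integrated against here is $\Bp(\theta,\alpha)$, which proves \eqref{incr}.\qed

\section{Proof of the main theorem}\label{s.proof}

In this section, we carry out the argument outlined in Section \ref{s.ideas}. Let $R:=Z/Z^*$, which is positive on $\mathcal I$.

\begin{proposition}\label{p.couple}
For any fixed integers $i\ge j$, we have $R(N+i,N+j)/R(N,N)\to1$ in probability as $N\to\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We begin on the diagonal. The initial data $R(m,0)=\ind_{m=1}/Z^*(1,0)$ are nonincreasing in $m\ge1$. By Lemma \ref{l.comp},
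\[
D_n:=\log R(n,n)-\log R(n+1,n+1)\ge0 .
\]
By \eqref{mean}, $\Ex D_n=-2\Psi(\theta)-d_n$. The limit of this quantity is at most $0$, by Proposition \ref{p.growth}. Hence $D_n\to0$ in $L^1$. This proves the claim for $i=j$. It also proves it for $i=j+1$, because $R(m,m-1)=R(m,m)$.

\medskip
\noindent\textbf{Step 2.} We continue by induction on $i-j$. Let $i-j\ge2$ and write $(N+i,N+j)=(m,n-1)$, so that $m>n$. Solving \eqref{avg} for $R(m,n-1)$ gives
\[
\frac{R(m,n-1)}{R(N,N)}=\frac{R(m,n)}{R(N,N)}+\frac{Z^*(m-1,n)}{Z^*(m,n-1)}\cdot\frac{R(m,n)-R(m-1,n)}{R(N,N)} .
\]
The sites $(m,n)$ and $(m-1,n)$ are closer to the diagonal than $(m,n-1)$. By the induction hypothesis, the first term on the right tends to $1$ and the last factor tends to $0$ in probability. Apply Proposition \ref{p.stat} to the path that goes right from $(n,n)$ to $(m,n)$ and then down to $(m,n-1)$. It shows that the law of $Z^*(m-1,n)/Z^*(m,n-1)$ does not depend on $N$. The right side thus tends to $1$ in probability.
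\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
For $N\ge r$ and $1\le k\le r$, write $u_k:=(N+k-1,N-k+1)$. Then
\[
\log\frac{Z(u_k)}{Z(N,N)}=\log\frac{Z^*(u_k)}{Z^*(N,N)}+\log\frac{R(u_k)}{R(N,N)} .
\]
The site $u_k$ is the vertex $v_{2k-2}$ of the staircase path from $(N,N)$. By Proposition \ref{p.stat}, Lemma \ref{l.stair} and \eqref{incr}, the first terms on the right have the joint law of $(S_1^\uparrow(k))_{k=1}^r$ for every $N$. The second terms tend to $0$ in probability, by Proposition \ref{p.couple}. The theorem follows from Slutsky's lemma.
\end{proof}

\begin{remark}\label{r.ext}
Let $(v_j)$ be the path from $(N,N)$ with any fixed finite word $\sigma$. Propositions \ref{p.stat} and \ref{p.couple} show in the same way that $(Z(v_j)/Z(N,N))_j$ converges in law to $\mu_\sigma$.

This also upgrades Theorem \ref{t.main} to convergence in total variation. By \eqref{rec},
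\[
\Xi_N:=\big(\log Z(u_k)-\log Z(N,N-1)\big)_{k=1}^r=(\log\W_{u_k})_{k=1}^r+T_N,
\]
where $T_N$ is a fixed continuous function of the ratios $Z(N+k-1,N-k)/Z(N,N-1)$, $1\le k\le r$. These ratios converge in law, as we see by taking $\sigma=\dn\rt\dn\rt\cdots$. The vector $(\log\W_{u_k})_{k=1}^r$ is independent of $T_N$ and has a density that does not depend on $N$. By the Skorokhod representation theorem and the continuity of translations in $L^1(\R^r)$, the law of $\Xi_N$ converges in total variation. Hence so does the law of $(\Xi_N(k)-\Xi_N(1))_{k=1}^r$, which is the vector in Theorem \ref{t.main}.
\end{remark}

\end{document}
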